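\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathcal D}

\title{A short proof of the stable Bernstein theorem in $\mathbb R^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, which can be checked by hand, of the theorem of
Hong, Li and Wang that complete two-sided stable minimal hypersurfaces in
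$\mathbb R^7$ are flat. We replace the Green function by positive
solutions of $-\Delta u-\lambda|A|^2u=f$ and move $\lambda$ from $0$
towards $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A two-sided minimal immersion $F:M^n\to\mathbb R^{n+1}$ with second
fundamental form $A$ is called stable if
\begin{equation}\label{eq:stability}
 \int_M|A|^2\phi^2\leq\int_M|\nabla\phi|^2
 \qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
The stable Bernstein problem is to show that, for $n\leq6$, the only
complete examples are hyperplanes. For $n\geq7$ there are other
examples~\cite{HS}.

The case $n=2$ is due to do Carmo--Peng~\cite{dCP},
Fischer-Colbrie--Schoen~\cite{FCS} and Pogorelov~\cite{Pog}. For
hypersurfaces with Euclidean volume growth, Schoen--Simon--Yau~\cite{SSY}
settled $n\leq5$ by means of Simons' identity~\cite{Sim}. Under an extrinsic
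growth bound, Schoen--Simon~\cite{SS} and Bellettini~\cite{Bel} settled
$n=6$ for embeddings and immersions, respectively. The growth assumption
was removed by Chodosh--Li~\cite{CL} for $n=3$, by
Chodosh--Li--Minter--Stryker~\cite{CLMS} for $n=4$, and by Mazet~\cite{Maz}
for $n=5$.

Hong, Li and Wang~\cite{HLW} recently solved the case $n=6$, and theirs is
the only proof in this dimension known to us. They show that
$|\nabla\log G|^4G^\theta$ is integrable at infinity for all $\theta>1/2$,
where $G$ is the Green function. They then treat the critical exponent
$\theta=1/2$ with the sharp isoperimetric inequality. Reaching $1/2$ takes
three stages, twelve integral relations and two computer-verified lemmas.
One lemma involves eleven rows of coefficients, and the other is an
inequality in all six principal curvatures.

In this paper we vary the operator as well as the exponent. As a result the
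exponent only has to pass $2/3$, and no critical case arises. One
divergence formula is used throughout the continuation. Its positivity
comes down to the signs of a few discriminants, all of which are written
out in Section~\ref{sec:coercivity}.

\begin{theorem}[Hong--Li--Wang]\label{thm:main}
Every smooth, connected, complete, two-sided stable minimal immersion
$F:M^6\to\mathbb R^7$ has $A\equiv0$. In particular, its image is a
hyperplane.
\end{theorem}

As noted in~\cite{HLW}, the theorem can be applied to
$M^n\times\mathbb R^{6-n}$, which is stable whenever $M^n$ is.

\begin{corollary}
The same conclusion holds for $F:M^n\to\mathbb R^{n+1}$ with $2\leq n\leq6$.
\end{corollary}

Our argument owes much to~\cite{HLW}, although it quotes no result from
that paper. We take from it the idea of continuing an $L^4$ estimate in the
exponent. We also take the combination of Bochner's formula, Simons'
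identity and the divergence of $A^2$, and the algebraic facts in
Lemma~\ref{lem:algebra}. The way stability enters our vector field
\eqref{eq:W} is a linear form of their nonlinear test function.
Powers of a positive Jacobi field were used as weights in
Schoen--Simon--Yau inequalities by Catino--Mastrolia--Roncoroni~\cite{CMR}
and by Cabr\'e--Catino--Mari--Mastrolia--Roncoroni~\cite{CCMMR}.
Lemma~\ref{lem:final} is an inequality of this kind. Lynch~\cite{Lyn}
combined Simons' identity with Bochner's formula for the logarithm of a
Jacobi field, and obtained pointwise estimates for $n\leq3$. Deducing a
Liouville theorem from a weighted vector field with positive divergence is
a classical method; see Gidas--Spruck~\cite{GS}. The new ingredients here
are the continuation in $\lambda$ and the inequality of
Proposition~\ref{prop:main} that makes it possible.

\subsection{Outline of the proof}

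We may assume that $|A|$ is bounded. Fix a nonzero function
$0\leq f\in C_c^\infty(M)$. For $0\leq\lambda<1$, stability provides a
bounded positive solution of
\begin{equation}\label{eq:u}
 -\Delta u_\lambda-\lambda|A|^2u_\lambda=f.
\end{equation}
A weight $h>0$ is called \emph{parabolic} if every compact set admits
cutoff functions $\phi$ with $\int h|\nabla\phi|^4$ arbitrarily small.

\smallskip
\noindent\textbf{Part I: Parabolicity along a path.}
Let
\begin{equation}\label{eq:path}
 \theta(\lambda):=\max\{1-\tfrac23\lambda,\tfrac23\},\qquad0\leq\lambda\leq1.
\end{equation}
The graph of this function consists of two segments, which join $(0,1)$ to
$(\frac12,\frac23)$ and $(\frac12,\frac23)$ to $(1,\frac23)$.

\smallskip
\noindent\emph{Step 1: The starting point.}
The weight $u_0$ is parabolic because $\Delta|F|^2=12$.

\smallskip
\noindent\emph{Step 2: A cutoff inequality.}
For $u=u_\lambda$ and $\theta=\theta(\lambda)$, an explicit vector field gives
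\begin{equation}\label{eq:cacc}
 \int_Mu^\theta|\nabla\log u|^4\phi^4\leq C_1\int_Mu^\theta|\nabla\phi|^4
\end{equation}
for $\phi$ supported away from $\supp f$, with $C_1$ independent of $\lambda$.

\smallskip
\noindent\emph{Step 3: Continuation.}
By \eqref{eq:cacc}, the exponent of a parabolic weight
$u_\lambda^{\theta(\lambda)}$ can be lowered by a fixed $\varepsilon>0$.
Since $u_\lambda$ is log-convex in $\lambda$, this gain pays for an
increase of $\lambda$. It follows that $u_\lambda^{2/3-\varepsilon}$ is
parabolic for all $\lambda\in[\frac12,1)$.

\smallskip
\noindent\textbf{Part II: From parabolicity to flatness.}
If $\theta<2/3$ and $\lambda$ is close to $1$, then the potential in
\eqref{eq:u} outweighs the negative term in Simons' identity. This gives
$\int u_\lambda^\theta|A|^4\phi^4\leq C\int u_\lambda^\theta|\nabla\phi|^4$
for all cutoff functions, and Part~I forces $A\equiv0$.

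\smallskip
Section~\ref{sec:prelim} constructs $u_\lambda$ and collects the facts about
parabolic weights. Section~\ref{sec:inequality} proves \eqref{eq:cacc}, and
Section~\ref{sec:rigidity} finishes the proof.

\subsection{On the usage of AI}
This paper was written by an AI model. No software was used for the
computations, and no step relies on a machine check.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric reduction and the potentials}

We write $S:=|A|^2$ and regard symmetric two-tensors as endomorphisms. The
tensor $\nabla A$ is symmetric and trace-free, by the Codazzi equation and
minimality. The equations of Gauss, Codazzi and Simons~\cite{Sim} give
\begin{equation}\label{eq:structure}
 \operatorname{Ric}=-A^2,\qquad \dv(A^2)=\tfrac12\nabla S,\qquad
 \tfrac12\Delta S=|\nabla A|^2-S^2.
\end{equation}
A \emph{test function} is a nonnegative Lipschitz function with compact
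support.

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem~\ref{thm:main} when $|A|$ is bounded.
\end{lemma}
\begin{proof}
This is the usual blow-up argument. Suppose that $|A|(p_j)\to\infty$. Let
$x_j$ maximize $|A|(x)(1-d(x,p_j))$ on $\overline{B_1(p_j)}$, and dilate by
$|A|(x_j)$. The dilated immersion has $|A|=1$ at $x_j$, and $|A|\leq2$ on the
intrinsic ball of radius $|A|(p_j)/2$ about $x_j$. After translations, a
subsequence converges smoothly in the pointed sense to a complete connected
minimal immersion; see \cite[Lecture~3]{Whi}. The unit normals and
\eqref{eq:stability} pass to the limit. The limit is therefore a nonflat
stable example with $|A|\leq2$.
\end{proof}

From now on $|A|$ is bounded and $F(o)=0$ for some $o\in M$. We use two
classical theorems. The Michael--Simon inequality~\cite{MS} gives
$\|\phi\|_{L^3}\leq C\|\nabla\phi\|_{L^2}$ for $\phi\in C_c^\infty(M)$. By
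Fischer-Colbrie--Schoen \cite[Theorem~1]{FCS}, stability gives a smooth
function $w>0$ on $M$ with
\begin{equation}\label{eq:jacobi}
 \Delta w+Sw=0.
\end{equation}

A continuous function $h>0$ on $M$ is \emph{parabolic} if, for every compact
set $K$, the infimum of $\int_Mh|\nabla\phi|^4$ over test functions
$\phi\leq1$ with $\phi=1$ on $K$ is zero. If $h$ is parabolic and
$0<h'\leq Ch$, then $h'$ is parabolic.

\begin{lemma}\label{lem:potentials}
Fix a nonzero function $0\leq f\in C_c^\infty(M)$. There are bounded smooth
positive solutions $u_\lambda$ of \eqref{eq:u}, for $0\leq\lambda<1$, with
the following properties.
\begin{enumerate}
\item If $\lambda,\Lambda\in[0,1)$, $\tau\in[0,1]$ and
$\lambda'=\tau\lambda+(1-\tau)\Lambda$, then
$u_{\lambda'}\leq u_\lambda^\tau u_\Lambda^{1-\tau}$.
\item The weight $u_0$ is parabolic.
\end{enumerate}
\end{lemma}
\begin{proof}
Exhaust $M$ by smooth connected precompact domains $\Omega_j\supset\supp f$.
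By stability,
\[
 \int(|\nabla\phi|^2-\lambda S\phi^2)\geq(1-\lambda)\int|\nabla\phi|^2.
\]
Hence $-\Delta-\lambda S$ satisfies the comparison principle on $\Omega_j$,
and \eqref{eq:u} has a solution $u_{\lambda,j}$ with zero boundary values.
These solutions are positive and increase with $j$. Moreover,
\[
 (1-\lambda)\|u_{\lambda,j}\|_{L^3}^2
 \leq C(1-\lambda)\|\nabla u_{\lambda,j}\|_{L^2}^2
 \leq C\|f\|_{L^{3/2}}\|u_{\lambda,j}\|_{L^3}.
\]
So they converge to a smooth positive solution $u_\lambda\in L^3(M)$. Since
$|A|$ is bounded, each point has a neighborhood that is a graph of bounded
slope over a disk of fixed radius. The local estimate
\cite[Theorem~8.17]{GT} in these charts gives
$\sup u_\lambda\leq C(\|u_\lambda\|_{L^3}+\sup f)$.

For (1), let $\omega:=u_\lambda^\tau u_\Lambda^{1-\tau}$. We use the
convexity of $|\cdot|^2$ in the formula
$\Delta\omega/\omega=\Delta\log\omega+|\nabla\log\omega|^2$, and then the
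arithmetic--geometric mean inequality. This gives
\[
 -\frac{\Delta\omega}{\omega}
 \geq-\tau\frac{\Delta u_\lambda}{u_\lambda}
      -(1-\tau)\frac{\Delta u_\Lambda}{u_\Lambda}
 =\lambda'S+f\Bigl(\frac\tau{u_\lambda}+\frac{1-\tau}{u_\Lambda}\Bigr)
 \geq\lambda'S+\frac f\omega.
\]
By comparison, $u_{\lambda',j}\leq\omega$ for every $j$.

For (2), let $\rho:=(1+|F|^2)^{-1}$. From $\Delta|F|^2=12$ and
$|\nabla|F|^2|\leq2|F|$ we get $-\Delta\rho\geq4\rho^2$. The outward normal
derivative of $u_{0,j}$ is nonpositive, so Green's formula yields
\[
 4\int_{\Omega_j}u_{0,j}\rho^2\leq-\int_{\Omega_j}u_{0,j}\Delta\rho
 \leq\int_M\rho f.
\]
Thus $u_0\rho^2$ is integrable. For $r\geq1$, let
$\phi:=\min\{1,(2-d(o,\cdot)/r)_+\}$. Since $|F|\leq d(o,\cdot)$, we have
$|\nabla\phi|^4\leq25\rho^2$, and $\nabla\phi=0$ on $B_r(o)$. Hence
$\int u_0|\nabla\phi|^4\to0$ as $r\to\infty$.
\end{proof}

\subsection{Cutoff inequalities and exponent extension}

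\begin{lemma}\label{lem:integrate}
Let $h>0$ be a smooth function, $X$ a smooth vector field and $E\geq0$ a
continuous function on an open set $\Omega\subset M$. Suppose that
\[
 h^{-1}\dv(hX)\geq\kappa E^2,\qquad|X|\leq C_0E^{3/2}
\]
with $\kappa>0$. Then
$\int hE^2\phi^4\leq(4C_0/\kappa)^4\int h|\nabla\phi|^4$ for all test
functions supported in $\Omega$.
\end{lemma}
\begin{proof}
Integration by parts and H\"older's inequality give
\[
 \kappa\int hE^2\phi^4\leq4C_0\int hE^{3/2}\phi^3|\nabla\phi|
 \leq4C_0\Bigl(\int hE^2\phi^4\Bigr)^{3/4}
          \Bigl(\int h|\nabla\phi|^4\Bigr)^{1/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extension}
Let $u>0$ be smooth and let $u^\theta$ be parabolic. Suppose that
\eqref{eq:cacc} holds for all test functions supported in
$M\setminus\supp f$. If $0<\varepsilon\leq1$ and
$27C_1(\varepsilon/4)^4\leq1/2$, then $u^{\theta-\varepsilon}$ is parabolic.
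\end{lemma}
\begin{proof}
Choose test functions $\phi_j\leq1$ that equal $1$ on an exhausting sequence
of compact sets and satisfy $\int u^\theta|\nabla\phi_j|^4\to0$. Fix a smooth
function $0\leq\chi\leq1$ that vanishes near $\supp f$ and equals $1$ outside
a compact set. For $\delta>0$, apply \eqref{eq:cacc} to
$\phi=\chi\phi_j(u+\delta)^{-\varepsilon/4}$. We have
\[
 |\nabla\phi|^4\leq27\Bigl[(\varepsilon/4)^4|\nabla\log u|^4\phi^4
 +u^{-\varepsilon}|\nabla\chi|^4+\delta^{-\varepsilon}|\nabla\phi_j|^4\Bigr].
\]
The first term can be absorbed into the left side of \eqref{eq:cacc}.
Letting $j\to\infty$ and then $\delta\to0$, we obtain from Fatou's lemma
\begin{equation}\label{eq:finite}
 \int_Mu^{\theta-\varepsilon}|\nabla\log u|^4\chi^4
 \leq54C_1\int_Mu^{\theta-\varepsilon}|\nabla\chi|^4<\infty.
\end{equation}
Now let $\psi:=\min\{1,u/\delta\}$. Then
$\psi^4u^{-\varepsilon}\leq\delta^{-\varepsilon}$, and therefore
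\[
 \int_Mu^{\theta-\varepsilon}|\nabla(\psi\phi_j)|^4
 \leq8\int_{\{u<\delta\}}u^{\theta-\varepsilon}|\nabla\log u|^4
 +8\delta^{-\varepsilon}\int_Mu^\theta|\nabla\phi_j|^4.
\]
By \eqref{eq:finite}, the right side is as small as we wish if we first take
$\delta$ small and then $j$ large. For such choices $\psi\phi_j=1$ on any
given compact set.
\end{proof}

\section{A weighted divergence inequality}\label{sec:inequality}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:main}
There is a constant $C_1$, independent of $\lambda\in[0,1)$, such that
\eqref{eq:cacc} holds for $u=u_\lambda$, $\theta=\theta(\lambda)$ and every
test function supported in $M\setminus\supp f$.
\end{proposition}

\subsection{Notation and elementary algebra}

Let $u=u_\lambda$ and let $w$ be as in \eqref{eq:jacobi}. Set
\[
 v:=-\nabla\log u,\qquad z:=-\nabla\log w,\qquad
 P:=|v|^2,\qquad Z:=\nabla v,\qquad T:=\tr Z.
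\]
The tensor $Z$ is symmetric, and
\begin{equation}\label{eq:traces}
 \nabla P=2Zv,\qquad T=P+\lambda S+f/u,\qquad\dv z=|z|^2+S.
\end{equation}
For a real number $\theta$, the weighted divergence of a vector field $X$ is
\[
 \D X:=u^{-\theta}\dv(u^\theta X)=\dv X-\theta\ip vX.
\]
We denote the principal curvatures by $k_1,\dots,k_6$.

\begin{lemma}\label{lem:algebra}
We have $k_i^2\leq\frac56S$ and $\tr A^4\leq\frac7{10}S^2$. For each tangent
vector $y$ there is a three-tensor $L_y$ such that
\begin{equation}\label{eq:kato}
 \ip{\nabla S}y=2\ip{\nabla A}{L_y},\qquad
 |L_y|^2=\tfrac13S|y|^2+\tfrac12|Ay|^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $\tr A=0$, we have $k_i^2=(\sum_{j\ne i}k_j)^2\leq5(S-k_i^2)$. This is
the first bound. For the second, consider the components of the Weyl tensor,
$\omega_{ij}:=k_ik_j+\frac14(k_i^2+k_j^2)-\frac1{20}S$ for $i\ne j$. They
satisfy $\sum_{j\ne i}\omega_{ij}=0$ for each $i$, so
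\[
 0\leq\sum_{i\ne j}\omega_{ij}^2=\sum_{i\ne j}\omega_{ij}k_ik_j
 =\tfrac{21}{20}S^2-\tfrac32\tr A^4.
\]
Finally, let $L_y$ be the orthogonal projection of $y\otimes A$ onto the
symmetric trace-free three-tensors:
\[
 (L_y)_{ijk}=\tfrac13(y_iA_{jk}+y_jA_{ik}+y_kA_{ij})
 -\tfrac1{12}\bigl(\delta_{jk}(Ay)_i+\delta_{ik}(Ay)_j+\delta_{ij}(Ay)_k\bigr).
\]
Then $\ip{\nabla S}y=2\ip{\nabla A}{y\otimes A}=2\ip{\nabla A}{L_y}$. Also
$|L_y|^2=\ip{L_y}{y\otimes A}=\frac13S|y|^2+(\frac23-\frac16)|Ay|^2$.
\end{proof}

\subsection{Weighted identities}

The product rule, \eqref{eq:structure}, \eqref{eq:traces} and the Bochner
identity $\dv Z=\nabla T+\operatorname{Ric}(v)$ give, for any smooth
function $\psi$,
\begin{align}
 \D(Zv-Tv)&=|Z|^2-|Av|^2-\theta Z(v,v)-T(T-\theta P),\label{eq:bochner}\\
 \D(A^2v)&=\ip Z{A^2}+\tfrac12\ip{\nabla S}v-\theta|Av|^2,\\
 \D(\tfrac12\nabla S)&=|\nabla A|^2-S^2-\tfrac\theta2\ip{\nabla S}v,
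   \label{eq:simons}\\
 \D(\psi v)&=\ip{\nabla\psi}v+\psi(T-\theta P),\label{eq:radial}\\
 \D(\psi z)&=\ip{\nabla\psi}z+\psi(|z|^2-\theta\ip vz+S).\label{eq:stab}
\end{align}
For positive constants $\alpha,a,b,e$, define the smooth vector field
\begin{equation}\label{eq:W}
 W:=Zv-Tv-2aA^2v+\tfrac e2\nabla S+(\alpha P+bS)v+(\tfrac15P+2aS)z.
\end{equation}
To collect the terms that are linear in $Z$ and $\nabla A$, put
\begin{equation}\label{eq:xiy}
 \xi:=(\alpha-\tfrac\theta2)v+\tfrac15z,\qquad
 y:=(b-a-\tfrac{e\theta}2)v+2az,
\end{equation}
and $N:=\frac12(v\otimes\xi+\xi\otimes v)-aA^2$. Adding
\eqref{eq:bochner}--\eqref{eq:stab}, we find
\begin{equation}\label{eq:DW}
\begin{aligned}
 \D W={}&|Z|^2+2\ip ZN+e|\nabla A|^2+\ip{\nabla S}y+(2a\theta-1)|Av|^2-eS^2\\
 &+(\alpha P+bS-T)(T-\theta P)+(\tfrac15P+2aS)(|z|^2-\theta\ip vz+S).
\end{aligned}
\end{equation}

\subsection{Reduction to a scalar inequality}

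For real numbers $p,q$, let $\xi$ and $y$ also denote the expressions
\eqref{eq:xiy} with $(v,z)$ replaced by $(p,q)$. Define three quadratic forms
in $(p,q)$ and a constant:
\begin{equation}\label{eq:forms}
\begin{aligned}
 Q_0&:=\bigl[\tfrac16+(\alpha-1)(1-\theta)\bigr]p^2+\tfrac13p\xi
       -\tfrac56\xi^2+\tfrac15(q^2-\theta pq),\\
 Q_1&:=\bigl[\tfrac{\lambda-a}3+(\alpha-1)\lambda+(b-\lambda)(1-\theta)
       +\tfrac15\bigr]p^2+\tfrac{\lambda-a}3p\xi
       +2a(q^2-\theta pq)-\tfrac1{3e}y^2,\\
 Q_2&:=(2a\theta-1)p^2+2ap\xi-\tfrac1{2e}y^2,\\
 K&:=\tfrac16(\lambda-a)^2-\tfrac7{10}a^2+\lambda(b-\lambda)+2a-e.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $v_i,z_i$ be the components of $v,z$ in an orthonormal eigenbasis of $A$,
and let ${}^\circ$ denote the trace-free part. On $M\setminus\supp f$,
\begin{equation}\label{eq:lower}
 \D W\geq|(Z+N)^\circ|^2+e|\nabla A+e^{-1}L_y|^2
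 +\sum_{i=1}^6(PQ_0+SQ_1+k_i^2Q_2)(v_i,z_i)+KS^2.
\end{equation}
\end{lemma}
\begin{proof}
We complete two squares in \eqref{eq:DW}. By \eqref{eq:kato},
\[
 e|\nabla A|^2+\ip{\nabla S}y
 =e|\nabla A+e^{-1}L_y|^2-\tfrac1{3e}S|y|^2-\tfrac1{2e}|Ay|^2.
\]
Next, $|Z|^2+2\ip ZN=|(Z+N)^\circ|^2+\frac16(T+\tr N)^2-|N|^2$, where
\[
 \tr N=\ip v\xi-aS,\qquad
 |N|^2=\tfrac12P|\xi|^2+\tfrac12\ip v\xi^2-2a\ip{Av}{A\xi}+a^2\tr A^4.
\]
Using $\ip v\xi^2\leq P|\xi|^2$ and $\tr A^4\leq\frac7{10}S^2$, we get
\begin{align*}
 \tfrac16(T+\tr N)^2-|N|^2\geq{}&\tfrac16(T-aS)^2+\tfrac13(T-aS)\ip v\xi
 -\tfrac56P|\xi|^2\\
 &+2a\ip{Av}{A\xi}-\tfrac7{10}a^2S^2.
\end{align*}
Outside $\supp f$ we have $T=P+\lambda S$. In particular,
\[
 (\alpha P+bS-T)(T-\theta P)
 =\bigl((\alpha-1)P+(b-\lambda)S\bigr)\bigl((1-\theta)P+\lambda S\bigr).
\]
Now sort the terms. Those without $A$ give $P\sum Q_0$. Those with a single
factor $S$ give $S\sum Q_1$, and those containing $Av$, $A\xi$ or $Ay$ give
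$\sum k_i^2Q_2$. The remaining terms give $KS^2$.
\end{proof}

\subsection{Coercivity}\label{sec:coercivity}

We use one choice of constants for each segment of the path \eqref{eq:path}:
\begin{equation}\label{eq:constants}
 (a,b,e)=(\tfrac25,\tfrac25,\tfrac58)\ \text{ for }0\leq\lambda\leq\tfrac12,
 \qquad
 (a,b,e)=(\tfrac23,\tfrac32,\tfrac32)\ \text{ for }\tfrac12\leq\lambda\leq1.
\end{equation}
At $\lambda=\frac12$ both choices will work.

\begin{lemma}\label{lem:coercive}
There are $\alpha$, slightly smaller than $4/5$, and $\kappa>0$ such that
\begin{equation}\label{eq:coercive}
 \Phi:=Q_0+R(Q_1+tQ_2)+KR^2p^2\geq\kappa\bigl[(1+R)^2p^2+(1+R)q^2\bigr]
\end{equation}
whenever $0\leq\lambda\leq1$, $\theta=\theta(\lambda)$, $R\geq0$,
$0\leq t\leq\frac56$ and $p,q\in\mathbb R$.
\end{lemma}
\begin{proof}
\textbf{Step 1. Reduction to the endpoints.}
With the other quantities fixed, $\Phi$ is a polynomial of degree two in
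$(\lambda,\theta)$. Its quadratic part is
\[
 -\bigl[\tfrac56(\lambda R-\tfrac\theta2)^2
 +eR(\tfrac1{12}+\tfrac t8)\theta^2\bigr]p^2,
\]
so $\Phi$ is concave in $(\lambda,\theta)$. It is also affine in $t$. We
therefore only need to check the two ends of each segment, with $Q_1+tQ_2$
equal to $Q_1$ or to
\[
 Q_*:=Q_1+\tfrac56Q_2.
\]
In Steps 2 and 3 we take $\alpha=4/5$.

\medskip
\noindent\textbf{Step 2. The endpoint $(\lambda,\theta)=(0,1)$.}
Here $\xi=\frac3{10}p+\frac15q$ and $y=\frac45q-\frac5{16}p$. From
\eqref{eq:forms},
\begin{align*}
 Q_0&=\tfrac16(q-\tfrac7{10}p)^2+\tfrac{11}{100}p^2,
       \qquad K=\tfrac{269}{3000},\\
 Q_1&=\tfrac2{75}p^2-\tfrac{62}{75}pq+\tfrac45q^2-\tfrac8{15}y^2
     =-\tfrac{61}{2400}p^2-\tfrac{14}{25}pq+\tfrac{172}{375}q^2,\\
 Q_*&=\tfrac3{50}p^2-\tfrac{52}{75}pq+\tfrac45q^2-\tfrac65y^2
     =-\tfrac{183}{3200}p^2-\tfrac7{75}pq+\tfrac4{125}q^2.
\end{align*}
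Let $m:=0.198$. For $Q\in\{Q_1,Q_*\}$, write
\[
 \Phi=\tfrac16(q-\tfrac7{10}p)^2+R(Q+mp^2)
 +\bigl(\tfrac{11}{100}-mR+\tfrac{269}{3000}R^2\bigr)p^2.
\]
The forms $Q_1+mp^2$ and $Q_*+mp^2$ are positive definite, and the last
bracket has no real zero, because
\begin{align*}
 (\tfrac{14}{25})^2&<0.314<4\cdot\tfrac{172}{375}(m-\tfrac{61}{2400})
   =0.3166\ldots,\\
 (\tfrac7{75})^2&<0.009<4\cdot\tfrac4{125}(m-\tfrac{183}{3200})
   =0.0180\ldots,\\
 m^2&<0.0393<4\cdot\tfrac{11}{100}\cdot\tfrac{269}{3000}=0.0394\ldots.
\end{align*}
So \eqref{eq:coercive} holds at this endpoint for some $\kappa>0$.

\medskip
\noindent\textbf{Step 3. The endpoints with $\theta=\frac23$.}
We use the variable $s:=3q-2p$ in place of $q$. Then
\[
 \xi=\frac{9p+s}{15},\qquad y=\frac{(3b+a-e)p+2as}3,\qquad
 q^2-\tfrac23pq=\frac{2ps+s^2}9,
\]
and \eqref{eq:forms} becomes
\begin{align*}
 Q_0&=\frac{s^2}{54},\\
 Q_1&=\frac{5b-8a+3}{15}p^2+\frac{\lambda+19a}{45}ps+\frac{2a}9s^2
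      -\frac{y^2}{3e},\\
 Q_*&=\frac{30b+142a-57}{90}p^2+\frac{\lambda+24a}{45}ps+\frac{2a}9s^2
      -\frac{3y^2}{4e}.
\end{align*}
The two choices in \eqref{eq:constants} give $y=(39p+32s)/120$ and
$y=(11p+4s)/9$. The resulting coefficients of $(p^2,ps,s^2)$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccc}
\toprule
 (a,b,e)&\lambda&Q_1&Q_*&K\\
\midrule
 (\frac25,\frac25,\frac58)&\frac12&\frac1{27000}(1719,\,2364,\,1376)
   &\frac1{36000}(157,\,592,\,128)&\frac{11}{750}\\
 (\frac23,\frac32,\frac32)&\frac12&\frac1{7290}(91,\,373,\,760)
   &\frac1{810}(139,\,-143,\,40)&\frac{29}{1080}\\
 (\frac23,\frac32,\frac32)&1&\frac1{7290}(91,\,454,\,760)
   &\frac1{810}(139,\,-134,\,40)&\frac{11}{270}\\
\bottomrule
\end{array}
\]
Five of the six forms are positive definite, since
\[
 2364^2<4\cdot1719\cdot1376,\qquad454^2<4\cdot91\cdot760,\qquad
 143^2<4\cdot139\cdot40.
\]
The exception is $Q_*$ in the first row. In that case
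\[
 \Phi=R\,\frac{157p^2+128s^2}{36000}
 +\Bigl[\frac{s^2}{54}+\frac{592}{36000}\,s\,Rp+\frac{11}{750}(Rp)^2\Bigr].
\]
The bracket is positive definite in $(s,Rp)$, because
$(\frac{592}{36000})^2<\frac1{3600}<\frac4{54}\cdot\frac{11}{750}$. In all six
cases, then, there is $\kappa_0>0$ with
\begin{equation}\label{eq:almost}
 \Phi\geq\kappa_0\bigl[s^2+R(p^2+s^2)+R^2p^2\bigr].
\end{equation}

\medskip
\noindent\textbf{Step 4. The choice of $\alpha$.}
Only the term $p^2$ is missing from \eqref{eq:almost}. Replace $\alpha=\frac45$
by $\frac45-\eta$ with $\eta>0$. This leaves $K$ unchanged, and changes $Q_1$
and $Q_2$ by $O(\eta)p^2$. At $\theta=\frac23$, it adds
\[
 \eta(\tfrac13p^2+\tfrac19ps)-\tfrac56\eta^2p^2
\]
to $Q_0$. For small $\eta$, the sum of this expression and $\kappa_0s^2$ is
positive definite in $(p,s)$. Thus \eqref{eq:almost} improves to
\eqref{eq:coercive}. At $(0,1)$, the change in $\Phi$ is
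$O(\eta)(1+R)(p^2+q^2)$, so \eqref{eq:coercive} remains true there with a
smaller $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $W$ with the constants of Lemma~\ref{lem:coercive}, and set $U:=P+S$.
If $P,S>0$, apply \eqref{eq:coercive} with $R=S/P$,
$t=k_i^2/S\leq\frac56$ and $(p,q)=(v_i,z_i)$. Multiplying by $P$ and summing
over $i$, we obtain
\[
 \sum_{i=1}^6(PQ_0+SQ_1+k_i^2Q_2)(v_i,z_i)+KS^2\geq\kappa(U^2+U|z|^2).
\]
Both sides are polynomials in $v_i,z_i,k_i$, so the inequality also holds
when $PS=0$. On $M\setminus\supp f$ we have
$T^2+|N|^2+|L_y|^2\leq C(U^2+U|z|^2)$. Hence \eqref{eq:lower} gives
\[
 \D W\geq\kappa'E^2,\qquad\text{where }
 E^2:=|Z|^2+|\nabla A|^2+U^2+U|z|^2.
\]
By \eqref{eq:W}, $|W|\leq CU^{1/2}E\leq CE^{3/2}$. The constants $\kappa'>0$
and $C$ are universal. Since $E^2\geq P^2=|\nabla\log u|^4$,
Lemma~\ref{lem:integrate} with $h=u^\theta$ proves \eqref{eq:cacc}.
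\end{proof}

\section{Continuation and rigidity}\label{sec:rigidity}

\subsection{Parabolicity along the path}

Fix $\varepsilon\in(0,\frac12)$ with $27C_1(\varepsilon/4)^4\leq\frac12$,
where $C_1$ is the constant in Proposition~\ref{prop:main}.

\begin{proposition}\label{prop:continuation}
The weight $u_\lambda^{\theta(\lambda)-\varepsilon}$ is parabolic for every
$\lambda\in[0,1)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:main} and Lemma~\ref{lem:extension}, it is enough to
show that $u_\lambda^{\theta(\lambda)}$ is parabolic. For $\lambda=0$ this is
Lemma~\ref{lem:potentials}(2). Fix $0<\lambda_*<\Lambda<1$, and let
\[
 \delta:=\varepsilon\Bigl(1+\frac1{\Lambda-\lambda_*}\Bigr)^{-1}.
\]
Suppose that $u_\lambda^{\theta(\lambda)}$ is parabolic and that
$\lambda<\lambda'\leq\min\{\lambda+\delta,\lambda_*\}$. Write
$\lambda'=\tau\lambda+(1-\tau)\Lambda$. Then
$1-\tau\leq\delta/(\Lambda-\lambda_*)$ and
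$\theta(\lambda)-\delta\leq\theta(\lambda')\leq1$. It follows that
$\tau\theta(\lambda')\geq\theta(\lambda)-\varepsilon$. Since $u_\Lambda$ and
$u_\lambda$ are bounded, Lemma~\ref{lem:potentials}(1) gives
\[
 u_{\lambda'}^{\theta(\lambda')}\leq Cu_\lambda^{\tau\theta(\lambda')}
 \leq C'u_\lambda^{\theta(\lambda)-\varepsilon}.
\]
The last weight is parabolic by Lemma~\ref{lem:extension}, and therefore so
is the first. Finitely many such steps lead from $0$ to $\lambda_*$, and
$\lambda_*<1$ was arbitrary.
\end{proof}

\subsection{Rigidity}

The last estimate holds on all of $M$, because the source $f$ enters it with
a favorable sign.

\begin{lemma}\label{lem:final}
Let $0<\theta<\frac23$. If $\lambda<1$ is close enough to $1$, then there is
a constant $C$ such that every test function on $M$ satisfies
\[
 \int_Mu_\lambda^\theta|A|^4\phi^4\leq C\int_Mu_\lambda^\theta|\nabla\phi|^4.
\]
\end{lemma}
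\begin{proof}
We have
\[
 1-\theta-\tfrac34(1-\tfrac\theta2)^2=\tfrac1{16}(2-3\theta)(2+\theta)>0.
\]
So we can choose $b>1$ with $b(1-\theta)>\frac34(b-\frac\theta2)^2$. Let
$1/b<\lambda<1$, and set
\[
 X:=\tfrac12\nabla S+bSv,\qquad y:=(b-\tfrac\theta2)v.
\]
By \eqref{eq:traces}, \eqref{eq:simons} and \eqref{eq:radial},
\[
 \D X=|\nabla A|^2+\ip{\nabla S}y+(b\lambda-1)S^2+b(1-\theta)SP+bSf/u.
\]
Lemma~\ref{lem:algebra} gives
$|L_y|^2\leq(\frac13+\frac5{12})S|y|^2=\frac34(b-\frac\theta2)^2SP$. Hence
\[
 \D X\geq|\nabla A+L_y|^2+(b\lambda-1)S^2
 +\bigl[b(1-\theta)-\tfrac34(b-\tfrac\theta2)^2\bigr]SP\geq\kappa E^2
\]
for some $\kappa>0$, where now $E^2:=|\nabla A|^2+S^2+SP$. Since
$|X|\leq CS^{1/2}E\leq CE^{3/2}$, the claim follows from
Lemma~\ref{lem:integrate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} we may assume that $|A|$ is bounded. Let
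$\theta:=\frac23-\varepsilon$, and choose $\lambda\in[\frac12,1)$ so that
Lemma~\ref{lem:final} applies. By Proposition~\ref{prop:continuation}, the
weight $u_\lambda^\theta$ is parabolic. The integral of
$u_\lambda^\theta|A|^4$ over any compact set is therefore zero, and
$A\equiv0$. Thus $F$ is a local isometry from a complete connected manifold
into a hyperplane, so it is onto that hyperplane.
\end{proof}

\end{document}
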